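\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}

\def\E{\textsf{E}}
\def\Var{\textsf{Var}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Instance-Optimal Composable Sketches for Functions of Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted sampling by a function of frequency often requires sketches of
polynomial size in the worst case. Cohen, Geri, and Pagh (ICML 2020) showed that
small sketches suffice when the data has a heavy hitter, is Zipfian, or comes
with advice. We determine the necessary size, up to polylogarithmic factors, for
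every frequency distribution, every non-decreasing function, and every sample
size, both in one pass and in several. The upper bound is attained by a single
linear sketch that depends only on the number of possible keys, a size parameter,
and a failure probability. The lower bound holds for insertion-only streaming
algorithms that know the function and know the sorted frequencies to within a
small relative error. In particular, for data with an $\ell_2$ $\phi$-heavy
hitter, the size needed to emulate $k$ samples by the $p$th moment ($p>2$) in two
passes drops from $k/\phi$ to $k^{2/p}/\phi$. For advice with error factor $c$,
it drops from $ck$ to $c^{1-2/p}k$. Both bounds are tight up to polylogarithmic
factors.
\end{abstract}

\section{Introduction}

A composable sketch summarizes a dataset in such a way that the summaries of two
datasets determine a summary of their union. We consider datasets of key-value
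pairs $(x,v)$ with $v\ge0$, where the frequency $w_x$ of key $x$ is the total
value of its pairs. A basic task is to estimate $\sum_{x\in H}f(w_x)$ for a
function $f$ and a set $H$ of keys that is specified after the data is seen. The
standard tool is a sample of $k$ keys drawn with probabilities
$p_x=f(w_x)/F$, where $F=\sum_yf(w_y)$. A sketch \emph{emulates} this sample if
its estimates are unbiased and obey the same variance bound for every $H$.

Sampling sketches of size $\tilde O(k)$ are known for the moments $f(w)=w^p$ with
$p\le2$~\cite{JW,CPW} and for concave sublinear functions~\cite{CG}. Thresholds
and higher moments need polynomial size~\cite{AMS,BJKS,BO}. For $p>2$ the worst
case over datasets with $n$ keys is well understood. One sample costs
$\tilde\Theta(n^{1-2/p})$~\cite{WXZ}. Estimating the moment to relative error
$k^{-1/2}$ costs $\tilde\Theta(kn^{1-2/p})$ in one pass and
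$\tilde\Theta(k^{2/p}n^{1-2/p})$ in two~\cite{GW,WZhang,WZ}. There are also
characterizations of the tractable functions~\cite{BO,BCWY} and of the cost of
each symmetric norm~\cite{BBCKY}, again for worst-case frequencies.

\medskip
{\bf Beyond the worst case.}
Cohen, Geri, and Pagh~\cite{CGP} proposed to study \emph{combinations} of a
function and a family of frequency distributions. Their Theorem~4.6 states that
if some key satisfies $w_x^q\ge\phi\|\w\|_q^q$, then an $\ell_q$ sample of size
$k/\phi$ emulates an $\ell_p$ sample of size $k$ for all $p\ge q$. The estimates
use the exact frequencies of the sampled keys, which a second pass can collect.
They also gave sufficient conditions for sampling with advice and for emulating
all monotone functions at once. This leaves open what the best sketch size is for
a given combination.

We answer this question for all combinations. The answer is expressed through the
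capped second moment
\[
D(T):=\sum_y\min\{1,\,w_y^2/T^2\},
\]
which counts the keys that obscure a signal of magnitude $T$. With two or more
passes, and with one pass, the respective sizes are
\begin{align}
C_2&:=\max_x\ \min\{1,\,kp_x\}\cdot D(w_x), \label{C2}\\
C_1&:=\max_x\sup_{0<\Delta\le w_x}\ \min\Big\{1,\
\frac{k\,(f(w_x)-f(w_x-\Delta))^2}{f(w_x)\,F}\Big\}\cdot D(\Delta), \label{C1}
\end{align}
where $x$ ranges over the keys with $f(w_x)>0$. One sketch attains both bounds up
to polylogarithmic factors (Theorem~\ref{upper}). No streaming algorithm with a
constant number of passes does better, even if it only has to handle
rearrangements of $\w$ in which the frequencies are lowered by at most one
percent (Theorem~\ref{lower}). The lower bound is false without such a
perturbation (Remark~\ref{parity}). Table~\ref{tab} lists some consequences.

\begin{table}[h]
\centering\small
\caption{Size needed to emulate $k$ samples, ignoring polylogarithmic factors,
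for fixed $p>2$ and $\alpha$. Every entry in the last two columns has a matching
lower bound.}\label{tab}
\begin{tabular}{lllll}
\toprule
Data & Function & \cite{CGP} & One pass & Two passes\\
\midrule
$\ell_2$ $\phi$-heavy hitter & $w^p$ & $k/\phi$ & $k/\phi$ & $k^{2/p}/\phi$\\
$\ell_1$ $\phi$-heavy hitter & $w^3$ & $k/\phi$ &
 $\min\{k^{1/2}/\phi,\,k/\phi^{1/2}\}$ & $\min\{k^{1/3}/\phi,\,k^{2/3}/\phi^{1/2}\}$\\
Advice with error $c$ & $w^p$ & $ck$ & $c^{1-2/p}k$ & $c^{1-2/p}k$\\
Zipf, $\alpha<1/2$ & all monotone & -- & $n$ & $k^{2\alpha}n^{1-2\alpha}$\\
\bottomrule
\end{tabular}
\end{table}

{\bf Advice model.}
Hsu et al.~\cite{HIKV} introduced sketches that consult a predictor of
frequencies. We extend the characterization to this setting with no assumption on
the accuracy of the predictions. Under the assumption of Theorem~3.1
of~\cite{CGP}, the overhead for the $p$th moment improves from $c$ to
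$c^{1-2/p}$. With a heavy hitter oracle, we estimate the $p$th moment to relative
error $\varepsilon$ in one pass and space $\tilde O(\varepsilon^{-2}n^{1/2-1/p})$.
The bound of Jiang et al.~\cite{JLLRW} is
$\tilde O(\varepsilon^{-4}n^{1/2-1/p})$; see also the recent summary
in~\cite{NPWWZ}.

\medskip
{\bf Techniques.}
The structure of our sketch is familiar. It applies Count Sketch~\cite{CCF},
whose analysis already involves the quantity $D$, to nested subsamples of the
keys, following Indyk and Woodruff~\cite{IW}. The estimator is a per-key version
of the recursive sum of Braverman and Ostrovsky~\cite{BOrec}, also used
in~\cite{UnivMon}, and is related to debiasing by random telescoping
sums~\cite{RG}. Our contribution to the upper bound is a variance analysis that
is sharp on each instance and needs no smoothness of $f$. It uses frequency
estimates with one-sided error, a notion studied in~\cite{INW}.

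The lower bound uses the information complexity of multiparty set
disjointness~\cite{BJKS,Gro}, in the form proved by Jayram~\cite{Jay}. We embed
that problem in an arbitrary frequency distribution and work with Hellinger
distances throughout, which lets us handle keys with very small sampling
probability. In the one-pass bound, the location of the important key is revealed
at the end of the stream, an idea from~\cite{LW,WZ}.

\medskip
{\bf Organization.}
Section~\ref{sec:prelim} gives the definitions. Sections~\ref{sec:upper}
and~\ref{sec:lower} prove the upper and lower bounds. Sections~\ref{sec:hh},
\ref{sec:advice}, and~\ref{sec:uni} apply them to heavy hitters, advice, and
universal samples.

\section{Preliminaries}\label{sec:prelim}

Keys come from a universe $\X$ of size $N=2^L$, where $L\ge4$. A key is
\emph{active} if $w_x>0$, and $n$ is the number of active keys. When we index
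frequencies by rank, $w_1\ge\dots\ge w_n>0$, and we put $U=\max\{2,w_1/w_n\}$.
The function $f$ is non-decreasing with $f(0)=0$, and $I_\sigma$ is the indicator
of the predicate $\sigma$. The notation $\tilde O,\tilde\Omega$ hides factors
polylogarithmic in $N$ and $U$. In Sections~\ref{sec:hh}--\ref{sec:uni}, constants
may depend on the exponents $p,q,\alpha$ and on the number of passes, and the
failure probability is $1/N$.

\subsection{Benchmark Variance Bounds}

An algorithm returns a sample $S\subseteq\X$ and estimates $\widehat f_x$ that
vanish outside $S$. We use the variance benchmark of~\cite{CGP}.

\begin{definition}\label{def:emul}
The algorithm \emph{emulates a sample of size $k>0$} on an input if
$\E[\widehat f_x]=f(w_x)$ for all keys $x$, and
\begin{equation}\label{bench}
\Var\Big[\sum_{x\in H}\widehat f_x\Big]\le\frac Fk\sum_{x\in H}f(w_x)
\qquad\text{for all }H\subseteq\X .
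\end{equation}
It does so \emph{with failure probability $\delta$} if its output is within total
variation distance $\delta$ of an \emph{ideal} output that has these properties.
\end{definition}

Taking medians of independent copies turns \eqref{bench} into an exponential tail
bound. In upper bounds we count counters. In lower bounds, a streaming algorithm
has \emph{size} $b\ge1$ if it retains at most $b$ bits between consecutive
elements and returns at most $b$ keys. Its random bits are free. We may assume
these limits hold on all inputs, since the algorithm can abort when it exceeds
them. Composable sketches are a special case of streaming algorithms.

\subsection{Capped Moments and Neighborhoods}

For $A\subseteq\X$ and $T>0$, let $D_A(T)=\sum_{y\in A}\min\{1,w_y^2/T^2\}$, and
let $D_A(0)$ be the number of active keys in $A$. Thus $D=D_\X$. On $[0,\infty)$
the function $D_A$ is continuous and non-increasing, while $T^2D_A(T)$ is
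non-decreasing. Also,
\begin{equation}\label{Dnorm}
D(T)\le\|\w\|_q^q/T^q\qquad\text{for }0<q\le2 .
\end{equation}
We write $e_x(\Delta)=f(w_x)-f(w_x-\Delta)$ and $V_x=f(w_x)F/k$. The minimum in
\eqref{C1} is then $\min\{1,e_x(\Delta)^2/V_x\}$. The choice $\Delta=w_x$ shows
that $C_2\le C_1$.

\begin{definition}
For $0<\gamma\le1/2$, the neighborhood $W_\gamma(\w)$ consists of the vectors
$\w'$ for which some permutation $\pi$ of $\X$ satisfies
$(1-\gamma)w_{\pi(y)}\le w'_y\le w_{\pi(y)}$ for all $y$.
\end{definition}
Since $f$ is non-decreasing, $\|f(\w')\|_1\le F$ throughout $W_\gamma(\w)$.

\section{The Sampling Sketch}\label{sec:upper}

\begin{theorem}\label{upper}
For every integer $s\ge L$ and $\delta\in(0,1/2)$ there is a linear sketch with
$O(s\log N\log(N/\delta))$ counters, depending only on $N,s,\delta$, such that the
following holds for all $\w$, $f$, and $k$. The sketch emulates a sample of size
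$k$ with failure probability $\delta$
\begin{enumerate}
\item[(i)] if $s\ge24C_2$ and a second pass collects the frequencies of the
sampled keys;
\item[(ii)] if $s\ge24LC_1$, without a second pass.
\end{enumerate}
\end{theorem}

We describe the sketch in Section~\ref{sec:impl} and prove the theorem in
Section~\ref{sec:analysis}.

\subsection{Implementation}\label{sec:impl}

The building block is a Count Sketch that is decoded by a low quantile, so that
with high probability it overestimates no frequency.

\begin{lemma}\label{recover}
For $\eta\in(0,1/2)$ there is a linear sketch with $O(s\log(N/\eta))$ counters
with the following property. Applied to the restriction $\z$ of $\w$ to a set
$A$, it returns a vector $\tilde\z\ge0$ supported on at most $4s$ keys of $A$.
With probability at least $1-\eta$, we have $\tilde\z\le\z$, and
$\|\z-\tilde\z\|_\infty<T$ for every $T>0$ with $D_A(T)\le s$.
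\end{lemma}
\begin{proof}
Use $R$ independent rows, where $R$ is a multiple of $24$. Each row hashes the
keys pairwise independently into $B=\Theta(s)$ buckets, $B\ge192s$, and stores the
bucket sums with $4$-wise independent signs. The estimate of $z_x$ from one row
is $z_x+Y$, where $Y$ is a signed sum of the entries that collide with $x$.

Given the buckets, $\E Y=0$ and $\E Y^4\le3(\E Y^2)^2$. H\"older's inequality
gives $\E|Y|\ge(\E Y^2/3)^{1/2}$, and Cauchy--Schwarz gives
$\E|Y|/2=\E[\max\{-Y,0\}]\le(\E Y^2\cdot\Pr[Y\le0])^{1/2}$. Hence
$\Pr[Y\le0]\ge1/12$, which also holds when $Y$ is identically zero.

Let $T_0=\min\{T\ge0:D_A(T)\le s\}$. Apply a union bound to collisions with
entries larger than $T_0/2$, and Chebyshev's inequality to the other entries. This
gives $\Pr[|Y|>T_0/2]\le D_A(T_0/2)/B\le4s/B\le1/48$.

Estimate $z_x$ by the $(R/24)$th smallest of its row estimates. By Hoeffding's
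inequality, for $R=O(\log(N/\eta))$ all these estimates lie in
$[z_x-T_0/2,\,z_x]$ with probability at least $1-\eta$. Keep the $4s$ largest
positive estimates among the keys of $A$, and set the rest to zero. If $T_0=0$,
the result is exact. Otherwise, at most $D_A(T_0/2)\le4s$ keys have an estimate
of $T_0/2$ or more. So every key with $z_x\ge T_0$ is kept and has error at most
$T_0/2$. Every other key has error at most $z_x<T_0$.
\end{proof}

\paragraph{Data processing.}
Identify $\X$ with $\mathbb F_2^L$. Let $A_0=\X$, and let $A_{\ell+1}$ be a
uniformly random affine hyperplane of $A_\ell$. The chain takes $O(L^2)$ bits to
describe, and $|A_\ell|=2^{L-\ell}$. For each $\ell<L$, we keep an independent
sketch from Lemma~\ref{recover} for the set $A_\ell$, with $\eta=\delta/L$, and
denote its output by $\tilde\w^\ell$. We count the single key of $A_L$ exactly,
and $\tilde\w^L$ is the restriction of $\w$ to that key. Sketches are merged by
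addition. The sample $S$ is the union of the supports of
$\tilde\w^0,\dots,\tilde\w^L$, so $|S|\le4sL+1$.

\paragraph{Estimator computation.}
For $x\in A_\ell$, let $u_{x,\ell}=\max_{j\le\ell}\tilde w^j_x$ and
\[
g_{x,\ell}=\begin{cases}
f(w_x)\,I_{u_{x,\ell}>0}&\text{with a second pass,}\\
f(u_{x,\ell})&\text{without it.}
\end{cases}
\]
With $g_{x,-1}=0$, the estimate is
\begin{equation}\label{est}
\widehat f_x=\sum_{\ell:\ x\in A_\ell}2^\ell\,(g_{x,\ell}-g_{x,\ell-1}).
\end{equation}
It is nonnegative and vanishes outside $S$. With a second pass, it equals
$2^\ell f(w_x)$ for the first level $\ell$ at which $x$ is reported.

\subsection{Analysis}\label{sec:analysis}

We analyze the ideal output obtained by replacing $\tilde\w^\ell$ with the true
restriction of $\w$ to $A_\ell$ whenever the guarantee of Lemma~\ref{recover}
fails at level $\ell$. It equals the real output with probability at least
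$1-\delta$. For $x\in A_\ell$, let $\Delta_{x,\ell}=w_x-u_{x,\ell}\in[0,w_x]$.
Then
\begin{equation}\label{implies}
\Delta_{x,\ell}>0\quad\Longrightarrow\quad D_{A_\ell}(\Delta_{x,\ell})>s .
\end{equation}
Let $\rho_{x,\ell}=f(w_x)-g_{x,\ell}$ be the residual at level $\ell$. Note that
$\rho_{x,L}=0$.

\begin{lemma}\label{mart}
The estimates are unbiased, and for every $H\subseteq\X$,
\[
\Var\Big[\sum_{x\in H}\widehat f_x\Big]\le
2\sum_{x\in H}\sum_{\ell<L}2^\ell\,\E[\rho_{x,\ell}^2\mid x\in A_\ell].
\]
\end{lemma}
\begin{proof}
For $x\in A_\ell$, let $\xi_{x,\ell}$ be $1$ if $x\in A_{\ell+1}$ and $-1$
otherwise. Summation by parts in \eqref{est} gives
\[
\sum_{x\in H}\big(\widehat f_x-f(w_x)\big)=\sum_{\ell<L}Y_\ell,\qquad
Y_\ell:=2^\ell\sum_{x\in H\cap A_\ell}\xi_{x,\ell}\,\rho_{x,\ell}.
\]
Condition on $A_0,\dots,A_\ell$ and on the hash functions of levels
$0,\dots,\ell$. This fixes $Y_0,\dots,Y_{\ell-1}$ and the residuals at level
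$\ell$. Let $m=|A_\ell|\ge2$. The $m$ signs $\xi_{x,\ell}$ have mean zero and sum
to zero, and all pairs of them have the same distribution. Each pair therefore has
correlation $-1/(m-1)$. So $Y_\ell$ has conditional mean zero and conditional
second moment at most $4^\ell\frac m{m-1}\sum_{x\in H\cap A_\ell}\rho_{x,\ell}^2$.
In particular the $Y_\ell$ are uncorrelated. The bound follows from
$\Pr[x\in A_\ell]=2^{-\ell}$.
\end{proof}

\begin{lemma}\label{noise}
If $T\ge0$ and $D(T)\le2^\ell s/4$, then
$\Pr[D_{A_\ell}(T)>s\mid x\in A_\ell]\le4D(T)/(2^\ell s^2)$.
\end{lemma}
\begin{proof}
The distribution of $A_\ell$ is invariant under the affine group, which acts
transitively on ordered triples of distinct points of $\mathbb F_2^L$. Let
$m=|A_\ell|$. Given $x\in A_\ell$, another key lies in $A_\ell$ with probability
$\frac{m-1}{N-1}\le2^{-\ell}$, and two other keys do so with probability
$\frac{(m-1)(m-2)}{(N-1)(N-2)}\le(\frac{m-1}{N-1})^2$. Hence
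$Z=D_{A_\ell\setminus\{x\}}(T)$ satisfies $\Var[Z]\le\E Z\le2^{-\ell}D(T)\le s/4$.
Since $s\ge4$, the event in question implies $Z-\E Z>s/2$. Now apply Chebyshev's
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By Lemma~\ref{mart}, it suffices to show that
$\Sigma_x:=\sum_{\ell<L}2^\ell\E[\rho_{x,\ell}^2\mid x\in A_\ell]\le V_x/2$ for
every key $x$. All residuals vanish if $f(w_x)=0$, so assume $f(w_x)>0$.

(i) The residual is $f(w_x)$ if $u_{x,\ell}=0$, and is zero otherwise. By
\eqref{implies}, the first case requires $D_{A_\ell}(w_x)>s$. Thus $\Sigma_x=0$
if $D(w_x)\le s$. In general, the levels with $2^\ell<4D(w_x)/s$ have
$\sum2^\ell\le8D(w_x)/s$, and Lemma~\ref{noise} applies to the others. As
$s\ge L$,
\begin{equation}\label{twopassvar}
\Sigma_x\le f(w_x)^2\Big(\frac{8D(w_x)}s+\frac{4LD(w_x)}{s^2}\Big)
\le\frac{12f(w_x)^2D(w_x)}s .
\end{equation}
If $D(w_x)>s\ge C_2$, the minimum in \eqref{C2} is less than $1$, so
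$kp_xD(w_x)\le C_2$. Hence $\Sigma_x\le12C_2V_x/s\le V_x/2$.

(ii) Fix $\ell$ and condition on $x\in A_\ell$. Here
$\rho_{x,\ell}=e_x(\Delta_{x,\ell})$. Let $Q=D(\Delta_{x,\ell})$ if
$\Delta_{x,\ell}>0$, and $Q=\infty$ otherwise. By \eqref{implies}, $Q>s\ge C_1$.
When $Q$ is finite, the minimum in \eqref{C1} at $\Delta_{x,\ell}$ is therefore
less than $1$. In both cases,
\[
\rho_{x,\ell}^2\le C_1V_x/Q .
\]
For $0<\kappa\le2^\ell s/4$, let $T_\kappa=\min\{T\ge0:D(T)\le\kappa\}$. If
$Q\le\kappa$, then $\Delta_{x,\ell}\ge T_\kappa$, so \eqref{implies} gives
$D_{A_\ell}(T_\kappa)>s$. By Lemma~\ref{noise},
$\Pr[Q\le\kappa]\le4\kappa/(2^\ell s^2)$. Splitting $(s,2^\ell s/4]$ into dyadic
intervals, we obtain
\[
\E[1/Q]\le\frac4{2^\ell s}+\sum_{j=0}^{\ell-3}\frac{\Pr[Q\le2^{j+1}s]}{2^js}
\le\frac4{2^\ell s}+\frac{8L}{2^\ell s^2}\le\frac{12}{2^\ell s}.
\]
Summing over the levels gives $\Sigma_x\le12LC_1V_x/s\le V_x/2$.
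\end{proof}

\begin{remark}[No failures]
With a second pass, Lemma~\ref{mart} also holds for the real output, and the
failures of Lemma~\ref{recover} add at most $N\delta f(w_x)^2$ to $\Sigma_x$. For
$k\ge1$, the choice $s\ge48C_2$ and $\delta=1/(4Nk)$ therefore gives emulation
with failure probability zero.
\end{remark}

\begin{remark}[Comparison with $\ell_q$ samples]\label{dominate}
By \eqref{Dnorm}, $C_2\le k\max_xp_x/(w_x^q/\|\w\|_q^q)$ for every $q\le2$. The
maximum is the overhead bound of~\cite{CGP} for an $\ell_q$ sample. So up to
polylogarithmic factors, one sketch matches all these samples on all inputs.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{lower}
Fix any $\w$, $f$, $k$, and $0<\gamma\le1/2$. Suppose that an $r$-pass algorithm
of size $b$ emulates a sample of size $k$, with failure probability
$\delta\le1/N$, on every stream whose frequency vector is in $W_\gamma(\w)$. Then
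\[
\text{(i)}\quad b=\Omega\Big(\frac{\gamma^3C_2}{r\log U}\Big),\qquad\qquad
\text{(ii)}\quad b=\Omega\Big(\frac{\gamma^5C_1}{\log U}\Big)\ \text{ if }r=1,
\]
where $C_1,C_2,U$ are those of $\w$ and the implied constants are absolute.
\end{theorem}

The algorithm may depend on $\w,f,k,\gamma$. We use the Hellinger distance $d$,
defined by $d^2(\mu,\nu)=\frac12\|\sqrt\mu-\sqrt\nu\|_2^2=1-\sum\sqrt{\mu\nu}$.
It is a metric and does not increase under randomized maps. Its square is jointly
convex and is at most the total variation distance. For an event $\mathcal E$ and
a real random variable $Y$,
\begin{align}
\mu(\mathcal E)&\le2\nu(\mathcal E)+4d^2(\mu,\nu),\label{event}\\
|\E_\mu Y-\E_\nu Y|&\le\sqrt2\,d(\mu,\nu)\Big(\sqrt{\E_\mu Y^2}+\sqrt{\E_\nu Y^2}\Big).
\label{mean}
\end{align}
The first follows from
$|\sqrt{\mu(\mathcal E)}-\sqrt{\nu(\mathcal E)}|\le\sqrt2\,d(\mu,\nu)$. The second
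follows from Cauchy--Schwarz and
$\mu-\nu=(\sqrt\mu-\sqrt\nu)(\sqrt\mu+\sqrt\nu)$. We also use Lemma~6.2
of~\cite{BJKS}: if $Z$ is a uniform bit and $\Pi$ has distribution $\mu_i$ given
$Z=i$, then the mutual information, in bits, satisfies
$I(Z;\Pi)\ge d^2(\mu_0,\mu_1)$.

\subsection{Hiding a Key}

Let $K$ be a set of keys and $t$ a power of two. Consider streams indexed by
matrices $X\in\{0,1\}^{[t]\times K}$, consisting of $t$ consecutive blocks, where
block $j$ depends only on row $j$. For each $y\in K$, independently draw a uniform
$J_y\in[t]$ and a uniform bit $Z_y$, and set $X_{j,y}=Z_yI_{j=J_y}$. Each column
of $X$ then contains at most one $1$. For $i\in\{0,1\}$, let $X^{y,i}$ be $X$ with
all entries of column $y$ set to $i$. Let $M^{y,i}$ be the joint distribution of
the random bits $\mathcal R$ of an algorithm and its final memory on the stream
indexed by $X^{y,i}$.

The next lemma restates the disjointness argument of~\cite{BJKS,Jay}. We include
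the proof because we need it for small distances.

\begin{lemma}\label{hide}
For an $r$-pass algorithm of size $b$, we have
$\sum_{y\in K}d^2(M^{y,0},M^{y,1})\le4rt^2b$.
\end{lemma}
\begin{proof}
In each pass, player $j$ runs the algorithm on block $j$ and publishes its memory.
The transcript $\Pi$ has $rtb$ bits. The bits $Z_y$ are independent given
$(J,\mathcal R)$, so
\begin{equation}\label{directsum}
\sum_{y\in K}I(Z_y;\Pi\mid J,\mathcal R)\le rtb .
\end{equation}

Fix $y$, and fix the values of $\mathcal R$ and of $J_z$ for $z\ne y$. For
$B\subseteq[t]$, let $\Pi_B$ be the distribution of the transcript when column $y$
is the indicator of $B$. Each remaining bit $Z_z$ is a private coin of player
$J_z$. Hence $\Pi_B(\tau)$ factors as $\prod_jq_j(\tau,I_{j\in B})$. For disjoint
$B,B'$ this gives $\Pi_B\Pi_{B'}=\Pi_\emptyset\Pi_{B\cup B'}$, and so
$d^2(\Pi_B,\Pi_{B'})=d^2(\Pi_\emptyset,\Pi_{B\cup B'})$.

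Euclidean vectors satisfy
$\sum_{1\le i<j\le m}\|a_i-a_j\|^2\le m\sum_{i=1}^m\|a_i-a_0\|^2$. Thus, for a
partition $B_1,\dots,B_m$ of $[t]$,
\[
\sum_{i<j}d^2(\Pi_\emptyset,\Pi_{B_i\cup B_j})\le m\sum_id^2(\Pi_\emptyset,\Pi_{B_i}).
\]
For even $m$, a random perfect matching of the parts contains each pair with
probability $1/(m-1)$. So the parts can be merged in pairs while
$\sum_id^2(\Pi_\emptyset,\Pi_{B_i})$ grows by a factor of at most $m/(m-1)$. Start
from singletons and repeat. Since $\prod_{i\ge1}(1-2^{-i})^{-1}<4$,
\[
d^2(\Pi_\emptyset,\Pi_{[t]})\le4\sum_{j=1}^td^2(\Pi_\emptyset,\Pi_{\{j\}})
\le4t\,I(Z_y;\Pi\mid J_y).
\]
Average over the fixed values. The transcript contains the final memory, so by
convexity the average of the left side is at least $d^2(M^{y,0},M^{y,1})$. Sum
over $y$ and apply \eqref{directsum}.
\end{proof}

\subsection{Any Number of Passes}

We first bound the probability with which a key can be sampled at all.

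\begin{lemma}\label{catch}
For every active key $x$ and every $r$-pass algorithm of size $b$, there are a
stream with frequencies $\w'\in W_\gamma(\w)$ and a key $y$ with $w'_y=w_x$ such
that
\[
\Pr[y\in S]=O\Big(\frac{rb\log U}{\gamma^3D(w_x)}\Big).
\]
The stream can be chosen so that also $\|f(\w')\|_1\ge F/2$.
\end{lemma}
\begin{proof}
Let $T=w_x$. We may assume $D(T)>2$, since otherwise the bound is trivial.
Partition the other active keys into $O(\gamma^{-1}\log U)$ groups, so that in each
group the smallest frequency is at least $1-\gamma/2$ times the largest. Some
group $G$ has $D_G(T)=\Omega(\gamma D(T)/\log U)$. Let $u$ be its smallest
frequency and let $v=\gamma u/2$. For every $z\in G$,
\begin{equation}\label{band}
[u-v,\,u]\subseteq[(1-\gamma)w_z,\,w_z].
\end{equation}
Let $G'$ consist of the $\lfloor|G|/2\rfloor$ least frequent keys of $G$, and let
$K=G'\cup\{x\}$. Let $t$ be the least power of two with $tv\ge\max\{T,u\}$. We
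have $|K|\ge|G|/2$, $t\le2\max\{T,u\}/v$, and $D_G(T)\le2|G|\min\{1,u^2/T^2\}$.
Therefore
\begin{equation}\label{Kt}
|K|/t^2\ge\gamma^2D_G(T)/64=\Omega(\gamma^3D(T)/\log U).
\end{equation}

The first block inserts $(z,w_z)$ for every $z\notin K$. The keys of $K$ are
handled as follows.
\begin{itemize}
\item If $u\le T$, choose $v_1,\dots,v_t\in[0,v]$ with sum $T-u+v$. The first
block inserts $(z,u-v)$ for every $z\in K$. Block $j$ inserts $(z,v_j)$ for every
$z$ with $X_{j,z}=1$.
\item If $u>T$, choose $v_1,\dots,v_t\in[0,v]$ with sum $u-T$. The first block
inserts $(z,T)$ for every $z\in K$. Block $j$ inserts $(z,v_j)$ for every $z$ with
$X_{j,z}=0$.
\end{itemize}
In both cases, a column of ones yields frequency $T$, and a column with at most
one $1$ yields a frequency in $[u-v,u]$. By \eqref{band}, every stream indexed by
$X^{y,1}$ has frequencies $\w'\in W_\gamma(\w)$ with $w'_y=T$. Only the frequencies
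of $G'$ are perturbed, and they contribute at most half of $F$. So
$\|f(\w')\|_1\ge F/2$.

Let $P_i(y)$ be the probability that $y\in S$ under $X^{y,i}$. Given $Z_y=0$, the
matrix $X$ is distributed as $X^{y,0}$. Under $X$ we thus have
$\Pr[y\in S]\ge P_0(y)/2$, and $|S|\le b$ implies $\sum_yP_0(y)\le2b$. By
\eqref{event} and Lemma~\ref{hide},
\[
\sum_{y\in K}P_1(y)\le4b+16rt^2b\le20rt^2b .
\]
So some $y$ and some outcome of $X^{y,1}$ have $\Pr[y\in S]\le20rt^2b/|K|$. Now
use \eqref{Kt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(i)]
Let $f(w_x)>0$, and take the stream and the key $y$ from Lemma~\ref{catch}. The
ideal estimate for $y$ has mean $f(w_x)$ and variance at most $V_x$. By
Cauchy--Schwarz, it is nonzero with probability at least
\[
\frac{f(w_x)^2}{f(w_x)^2+V_x}=\frac{kp_x}{1+kp_x}\ge\frac12\min\{1,kp_x\}.
\]
Hence $\frac12\min\{1,kp_x\}\le\Pr[y\in S]+\delta$. Multiply by $D(w_x)$, use
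$\delta D(w_x)\le1$, and maximize over $x$.
\end{proof}

\subsection{One Pass}

\begin{proof}[Proof of Theorem~\ref{lower}(ii)]
Fix $x$ with $f(w_x)>0$ and $\Delta\in(0,w_x]$. Write $e=e_x(\Delta)$ and
$\lambda=\min\{1,e^2/V_x\}$. We must show that
$\lambda D(\Delta)=O(\gamma^{-5}b\log U)$. If $\Delta>\gamma w_x$, this follows
from part~(i), because $\lambda\le\min\{1,kp_x\}$ and
$D(\Delta)\le\gamma^{-2}D(w_x)$. So assume $\Delta\le\gamma w_x$, and as before
assume $D(\Delta)>2$.

Partition the other active keys into $O(\log U)$ groups, in each of which
$\min\{w_z,\Delta\}$ varies by a factor of at most $2$. Some group $G$ has
$D_G(\Delta)=\Omega(D(\Delta)/\log U)$. Let $u=\min_{z\in G}\min\{w_z,\Delta\}$,
$v=\gamma u$, and $K=G\cup\{x\}$. Let $t$ be the least power of two with
$tv\ge\Delta$. Then
\begin{equation}\label{Kt1}
|K|/t^2\ge\gamma^2D_G(\Delta)/16=\Omega(\gamma^2D(\Delta)/\log U).
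\end{equation}
Choose $v_1,\dots,v_t\in[0,v]$ with sum $\Delta$. Block $j$ inserts $(z,v_j)$ for
every $z$ with $X_{j,z}=1$.

For each $y\in K$ we define a suffix that does not depend on $X$. Let $\pi$ be the
permutation that exchanges $x$ and $y$. The suffix inserts
\[
(y,\,w_x-\Delta),\qquad (z,\,w_{\pi(z)}-v)\ \text{ for }z\in K\setminus\{y\},
\qquad (z,w_z)\ \text{ for }z\notin K .
\]
The streams $X^{y,0}$ and $X^{y,1}$, followed by this suffix, have frequencies in
$W_\gamma(\w)$. Key $y$ has frequency $w_x-\Delta$ in the first and $w_x$ in the
second.

Let $\mu_i$ be the distribution of the ideal estimate for $y$ minus $f(w_x)$,
under $X^{y,i}$ followed by the suffix. The means of $\mu_0$ and $\mu_1$ are $-e$
and $0$, and both second moments are at most $V_x+e^2$. By \eqref{mean},
\[
d^2(\mu_0,\mu_1)\ge\frac{e^2}{8(V_x+e^2)}\ge\frac\lambda{16}.
\]
There is only one pass, so for fixed $y$ the real estimate is a function of
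$\mathcal R$ and of the memory before the suffix. The triangle inequality gives
$d(\mu_0,\mu_1)\le d(M^{y,0},M^{y,1})+2\sqrt\delta$. Square, sum over $y$, and
apply Lemma~\ref{hide} to the first $t$ blocks:
\[
|K|\lambda/16\le8t^2b+8\delta|K|\le16t^2b .
\]
Together with \eqref{Kt1}, this gives $\lambda D(\Delta)=O(\gamma^{-2}b\log U)$.
\end{proof}

\begin{remark}[Tightness]\label{tight}
Consider the vectors $\w'\in W_\gamma(\w)$ with $\|f(\w')\|_1\ge F/2$. By
Lemma~\ref{catch}, part~(i) holds for this smaller family. Each of its members has
$C_2(\w')\le2(1-\gamma)^{-2}C_2(\w)$. For constant $\gamma$ and $r\ge2$, the
optimal size for this family is thus $C_2(\w)$ up to polylogarithmic factors. In
one pass, $C_1$ can vary greatly inside a neighborhood when $f$ has jumps. There,
the optimal size for a family $W$ lies between the supremum of $C_1$ over
$\{\w:W_\gamma(\w)\subseteq W\}$ and its supremum over $W$, up to such factors.
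\end{remark}

\begin{remark}[The perturbation is necessary]\label{parity}
Let $\w=(3,2,\dots,2)$, $f(w)=I_{w\ge3}$, and $k=1$, so that $C_2=\Omega(n)$. For
each $i\le L$, keep the total frequency of the keys whose $i$th bit is $1$. On any
exact rearrangement of $\w$, the parities of these $L$ counters spell out the key
of frequency $3$. Arithmetic effects of this kind also underlie the exceptional
functions of~\cite{BCWY}.
\end{remark}

\begin{remark}[Precision]
Suppose that $\w$ and $1/\gamma$ are integral. Rounding $\Delta$ up to an integer
lowers a term of \eqref{C1} by a factor of at most $4$, and all values in our hard
streams can then be taken to be multiples of $\gamma/2$. If $w_1$ and $1/\gamma$
are polynomial in $N$, a counter on these streams takes $O(\log N)$ bits.
\end{remark}

\section{Frequency Distributions with a Heavy Hitter}\label{sec:hh}

A vector $\w$ has an \emph{$\ell_q$ $\phi$-heavy hitter} if
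$w_1^q\ge\phi\|\w\|_q^q$. By Remark~\ref{dominate}, $C_2\le k/\phi$ whenever
$q\le2$ and $f(w)=w^p$ with $p\ge q$, which recovers Theorem~4.6 of~\cite{CGP} in
the range where $\ell_q$ sketches are small. We now find the optimal size for the
hard moments.

\begin{theorem}\label{hh}
Let $0<q\le2<p$, $k\ge1$, and $f(w)=w^p$. Put $\beta=2$ for one pass and $\beta=p$
for a constant number of passes greater than one. On inputs with an $\ell_q$
$\phi$-heavy hitter, a sample of size $k$ can be emulated with size
$\tilde O(\Lambda)$, where
\[
\Lambda=\min\Big\{k^{q/\beta}\phi^{-1},\ k^{2/\beta}\phi^{-(p-2)/(p-q)}\Big\}.
\]
If $\phi\le1/16$ and $N$ exceeds a suitable polynomial in $k/\phi$, then size
$\tilde\Omega(\Lambda)$ is necessary.
\end{theorem}
\begin{proof}
Scale so that $w_1=1$. Then $F\ge1$ and $\|\w\|_q^q\le1/\phi$. Since
$e_x(\Delta)\le pw_x^{p-1}\Delta$, we have $e_x(\Delta)^2/V_x\le p^2k\Delta^2/F$.
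So every term of the relevant quantity \eqref{C2} or \eqref{C1} is at most
$p^2\min\{1,kT^\beta/F\}D(T)$ for some $T>0$. For $a\in\{q,2\}$, the inequality
$\min\{1,y\}\le y^{a/\beta}$ and \eqref{Dnorm} give
\[
\min\{1,kT^\beta/F\}\,D(T)\le(k/F)^{a/\beta}\|\w\|_a^a .
\]
The choice $a=q$ gives the first term of $\Lambda$. For $a=2$, let
$\theta=(p-2)/(p-q)$, so that $2=\theta q+(1-\theta)p$. H\"older's inequality
gives $\|\w\|_2^2\le\phi^{-\theta}F^{1-\theta}$. As $1-\theta\le2/p\le2/\beta$, we
get the second term. Now apply Theorem~\ref{upper}.

For the lower bound, let $\tau=k^{-1/\beta}$ and $v=\min\{\tau,\phi^{1/(p-q)}\}$.
Let $\w$ have one key of frequency $1$, one of frequency $\tau$, and
$m=\lceil v^{-q}/(16\phi)\rceil$ of frequency $v$. Then
$\|\w\|_q^q\le3+1/(16\phi)\le1/(4\phi)$, so every vector in $W_{1/2}(\w)$ has an
$\ell_q$ $\phi$-heavy hitter. Also, $F\le3+v^{p-q}/(16\phi)\le4$ and
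\[
D(\tau)\ge mv^2/\tau^2\ge v^{2-q}/(16\phi\tau^2)=\Lambda/16 .
\]
If $\beta=p$, the key of frequency $\tau$ has $kp_x\ge1/4$, so
$C_2\ge\Lambda/64$. If $\beta=2$, the key of frequency $1$ has
$e_x(\tau)\ge\tau$ and $V_x\le4\tau^2$, so $C_1\ge\Lambda/64$. Apply
Theorem~\ref{lower}.
\end{proof}

For $q=2$, the upper bounds are the ones suggested by the worst-case analyses
of~\cite{AKO,WZ} before H\"older's inequality is applied. Indeed, substituting
$\|\w\|_2^2\le n^{1-2/p}F^{2/p}$ in the proof recovers the worst-case sizes
$k^{2/\beta}n^{1-2/p}$.

\section{The Advice Model}\label{sec:advice}

We model advice as an oracle that assigns each key one of $m$ labels, such as a
predicted frequency rounded to a power of two. Let $[x]$ be the set of keys with
the label of $x$. Define $C_1^a$ and $C_2^a$ by replacing $D$ with $D_{[x]}$ in
\eqref{C1} and \eqref{C2}. Define $W^a_\gamma(\w)$ by allowing only permutations
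that preserve labels.

\begin{theorem}\label{advice}
For any advice, Theorems~\ref{upper} and~\ref{lower} hold with $C_1^a$, $C_2^a$,
and $W_\gamma^a$ in place of $C_1$, $C_2$, and $W_\gamma$. The sketch uses
$O(ms\log N\log(mN/\delta))$ counters.
\end{theorem}
\begin{proof}
Keep an independent sketch with failure probability $\delta/m$ for each label. If
the keys with label $j$ contribute $F_j>0$ to $F$, apply Theorem~\ref{upper} to
them with sample size $kF_j/F$. This leaves both $kp_x$ and $V_x$ unchanged, and
the variances add over labels. If $F_j=0$, the ideal estimates for that label are
zero. For the lower bounds, choose the group $G$ inside $[x]$. The proofs move
and perturb only keys of $G\cup\{x\}$, and are otherwise unchanged.
\end{proof}

\begin{corollary}\label{advicecor}
Let $n_x$ be the number of active keys in $[x]$, and suppose that $p_xn_x\le c$
for all $x$. Then $C_1^a\le ck$ for every $f$, and $C_1^a\le p^2c^{1-2/p}k$ for
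$f(w)=w^p$ with $p\ge2$. In the latter case, if $c\ge2^p$, $k$ is an integer, and
$N\ge ck$, then size $\tilde\Omega(c^{1-2/p}k)$ is necessary under this
assumption, with any constant number of passes.
\end{corollary}
\begin{proof}
The first bound follows from $e_x(\Delta)^2/V_x\le kp_x$ and
$D_{[x]}(\Delta)\le n_x$. For $f(w)=w^p$, we have
$e_x(\Delta)^2/V_x\le p^2kp_x\Delta^2/w_x^2$. H\"older's inequality gives
$\Delta^2D_{[x]}(\Delta)\le n_x^{1-2/p}F^{2/p}$. So every term of $C_1^a$ is at
most $p^2k(p_xn_x)^{1-2/p}$.

For the lower bound, use one label and let $c_0=\lfloor c/2^p\rfloor$. Let $\w$
have $k$ keys of frequency $c_0^{1/p}$ and $c_0k$ keys of frequency $1$. Then
$F=2c_0k$ and $n\le2c_0k$. Throughout $W_{1/2}(\w)$, all probabilities are at most
$2^p/(2k)$, so the assumption holds. The most frequent keys have $kp_x=1/2$, which
gives $C_2\ge c_0^{1-2/p}k/2$.
\end{proof}

\paragraph{Noisy predictions.}
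Theorem~3.1 of~\cite{CGP} assumes predictions $a_x$ with
\[
p_x\le c\cdot\max\{f(a_x)/\|f(\boldsymbol a)\|_1,\ 1/n\},
\]
where the norm is over active keys, and uses a sample of size $O(ck)$. Label $x$
by $\lfloor\log_2f(a_x)\rfloor$, with a separate label when $f(a_x)=0$. Then
$n_xf(a_x)\le2\|f(\boldsymbol a)\|_1$ and $n_x\le n$, so $p_xn_x\le2c$. When the
positive values $f(a_x)$ span a polynomial range, $m=O(\log N)$, and one pass with
size $\tilde O(c^{1-2/p}k)$ suffices for the $p$th moment. The hard inputs above
satisfy this assumption with constant predictions, so the bound is tight. The
theorem of~\cite{CGP} may also exempt the keys with the largest predictions, by
counting them exactly. We can do the same and subtract them from the linear sketch
at the end.

\paragraph{Heavy hitter oracles.}
The oracle of~\cite{JLLRW} reports whether $w_x^p\ge F/\sqrt n$. At most $\sqrt n$
keys are heavy, and the others have $p_x<1/\sqrt n$. So $m=2$ and $c=\sqrt n$.
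Taking $k=O(\varepsilon^{-2})$ and $H=\X$, we estimate the $p$th moment to relative
error $\varepsilon$ with constant probability, in one pass and with size
$\tilde O(\varepsilon^{-2}n^{1/2-1/p})$.

\section{Universal Samples}\label{sec:uni}

A sketch is \emph{universal} if it emulates a sample of size $k$ for every
non-decreasing $f$. Lemma~5.6 of~\cite{CGP} gives a sufficient condition for a
small universal sketch in terms of the $\ell_1$ tails of $\w$. The exact condition
involves the $\ell_2$ tails. For $k\ge1$, let
\[
C_M=\max_i\ \min\{1,k/i\}\Big(i+\frac1{w_i^2}\sum_{j>i}w_j^2\Big).
\]

\begin{theorem}
With two passes, there is a universal sketch for $W_{1/2}(\w)$ of size
$\tilde O(C_M)$. If the frequencies of the active keys are distinct, then size
$\tilde\Omega(C_M)$ is necessary with any constant number of passes, and size
$\tilde\Omega(n)$ is necessary with one pass.
\end{theorem}
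\begin{proof}
The factor in parentheses is $D(w_i)$. Since $f$ is non-decreasing, $p_i\le1/i$,
so $C_2\le C_M$. For $\w'\in W_{1/2}(\w)$, the sorted frequencies satisfy
$w_i/2\le w_i'\le w_i$, so $C_M(\w')\le4C_M(\w)$. Theorem~\ref{upper} gives the
upper bound.

For distinct frequencies, the threshold $f(w)=I_{w\ge w_i}$ has $p_i=1/i$. Hence
some threshold has $C_2\ge C_M$. The threshold at $w_1$ has $F=1$ and
$e_1(\Delta)=1$ for all $\Delta>0$, so $C_1=D(0)=n$. Apply Theorem~\ref{lower}.
\end{proof}

\begin{corollary}
Let $w_i=i^{-\alpha}$ for $i\le n$, with $\alpha>0$, and let $k\le n$ be a positive
integer. If $\alpha\ge1/2$, then $k\le C_M\le k(1+\ln n)$. If $\alpha<1/2$, then
$C_M=\Theta(k^{2\alpha}n^{1-2\alpha})$.
\end{corollary}
\begin{proof}
We have $D(w_i)=\sum_{j\le n}\min\{1,(i/j)^{2\alpha}\}$. For $\alpha\ge1/2$, this
lies between $i$ and $i(1+\ln n)$. For $\alpha<1/2$, it lies between
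$n(i/n)^{2\alpha}$ and
$\sum_{j\le n}(i/j)^{2\alpha}=O(i^{2\alpha}n^{1-2\alpha})$, and the maximum is
attained at $i=k$ up to a constant factor.
\end{proof}

\section{Conclusion}

We characterized the sketch size needed to emulate a weighted sample for every
frequency distribution and every non-decreasing function, with or without advice.
One sketch is optimal for all of them up to polylogarithmic factors, and passes
beyond the second do not help by more than such factors, as long as their number
is constant.

We have not determined the logarithmic factors, and our decoder scans the key
universe. Our lower bounds concern emulation, which covers all subsets of keys.
Estimating only the total $F$ can be easier, as the function $f(w)=w$ shows. An
instance-by-instance characterization of that task remains open.

\end{document}
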